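\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\title{Berge theta hypergraphs: the dependence on the number of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\vol}{vol}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\maketitle

\begin{abstract}
He and Tait proved that the Tur\'an number of the $r$-uniform Berge theta graph with $t$ paths of length $k$ has order $n^{1+1/k}$ for large $t$, and asked how it depends on $t$. For $r\ge 3$ and $t\le n^{\varepsilon}$ we prove the upper bound $O_{k,r}(t^{r-2+\lceil k/2\rceil/k}n^{1+1/k})$, and we show that it is sharp for every $k$ once $t\ge\log n$. For large constant $t$ we show that it is sharp when $k\le 3$, and for all other $k$ we determine the exponent of $t$ to within $1/2$. This improves the upper bound of Gerbner, Methuku and Palmer and the lower bound of Xu, Zhang and Ge.
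\end{abstract}

\section{Introduction}

For a graph $F$, the \emph{Tur\'an number} $\ex(n,F)$ is the largest number of edges in an $F$-free graph on $n$ vertices. Its order of magnitude is unknown for most bipartite graphs (see the survey \cite{FurediSimonovits}). A well-known example is the even cycle, where the bound $\ex(n,C_{2k})=O_k(n^{1+1/k})$ of Bondy and Simonovits \cite{BondySimonovits} has been matched only for $k\in\{2,3,5\}$. More is known for the \emph{theta graph} $\Theta_{k,t}$, which consists of $t\geq 2$ internally disjoint paths of length $k$ with the same two ends. Faudree and Simonovits \cite{FaudreeSimonovits} proved that $\ex(n,\Theta_{k,t})=O_{k,t}(n^{1+1/k})$, and Conlon \cite{Conlon} found a matching construction when $t$ is large in terms of $k$. The dependence on $t$ was then studied by Bukh and Tait.

\begin{theorem}[Bukh and Tait \cite{BukhTait}]\label{BT}
For every $k\ge2$,
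\[
\ex(n,\Theta_{k,t})=O_k\bigl(t^{1-1/k}n^{1+1/k}\bigr).
\]
\end{theorem}

They showed that this is sharp for odd $k$ and large $t$. For even $k$ they gave the lower bound $\Omega_k(t^{1/k}n^{1+1/k})$.

This paper concerns the same problem in hypergraphs. Following Gerbner and Palmer \cite{GerbnerPalmer}, a hypergraph $H$ is called a \emph{Berge-$F$} if the edges of a copy of $F$ can be matched bijectively with the hyperedges of $H$ so that each edge lies inside its hyperedge. We write $\ex_r(n,\Theta^B_{k,t})$ for the largest number of hyperedges in an $r$-uniform hypergraph on $n$ vertices that contains no Berge-$\Theta_{k,t}$. He and Tait found the order of this function in $n$.

\begin{theorem}[He and Tait \cite{HeTait}]\label{HT}
For all $k,r,t\ge2$ we have $\ex_r(n,\Theta^B_{k,t})=O_{k,r,t}(n^{1+1/k})$. For all $k,r\ge 2$ there is a $t$ such that $\ex_r(n,\Theta^B_{k,t})=\Omega_{k,r}(n^{1+1/k})$.
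\end{theorem}

They asked for the dependence on $t$ when $t$ is large. For $k=2$ and $r=3$ there is an asymptotic formula, due to Gerbner, Methuku and Vizer \cite{GMV}. In general the best known bounds are the following. The upper bound comes from combining \cite{GMP} with Theorem~\ref{BT}.

\begin{theorem}[Gerbner, Methuku and Palmer \cite{GMP}; Xu, Zhang and Ge \cite{XZG}]\label{previous}
Fix $k\ge2$ and $r\ge3$. For large $t$, and for $n$ large in terms of $t$,
\[
\Omega_{k,r}\bigl(t^{1/k}n^{1+1/k}\bigr)\le \ex_r(n,\Theta^B_{k,t})\le O_{k,r}\bigl(t^{r-1-1/k}n^{1+1/k}\bigr).
\]
\end{theorem}

Xu, Zhang and Ge left open whether this upper bound is tight. Our first result shows that it is not tight for any $k\ge4$. Throughout the paper, $\varepsilon>0$ is a sufficiently small constant depending only on $k$.

\begin{theorem}\label{upper}
Fix $k\ge2$ and $r\ge3$. If $2\le t\le n^{\varepsilon}$, then
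\[
\ex_r(n,\Theta^B_{k,t})=O_{k,r}\bigl(t^{r-2+\lceil k/2\rceil/k}\,n^{1+1/k}\bigr).
\]
\end{theorem}

The exponent of $t$ is $r-\frac32$ for even $k$ and $r-\frac32+\frac1{2k}$ for odd $k$. Our second result shows that it cannot be lowered.

\begin{theorem}\label{lowerlog}
Fix $k,r\ge2$. If $n$ is large and $\log n\le t\le n^{\varepsilon}$, then
\[
\ex_r(n,\Theta^B_{k,t})=\Omega_{k,r}\bigl(t^{r-2+\lceil k/2\rceil/k}\,n^{1+1/k}\bigr).
\]
\end{theorem}

Our third result is a construction for constant $t$. It also shows that in Theorem~\ref{HT} one may take $t$ linear in $r$.

\begin{theorem}\label{lowerfixed}
For every $k\ge2$ there is a constant $C_k$ such that the following holds. If $r\ge2$, $t\ge C_kr$ and $n$ is large in terms of $k$ and $t$, then
\[
\ex_r(n,\Theta^B_{k,t})=\Omega_{k,r}\Bigl(t^{r-2+\frac{k-1}{k\lfloor k/2\rfloor}}\,n^{1+1/k}\Bigr).
\]
\end{theorem}

Together these theorems give the order of magnitude in both $n$ and $t$ in the following cases.

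\begin{corollary}\label{sharp}
Fix $k\ge2$ and $r\ge3$, and let $n$ be large. Then
\[
\ex_r(n,\Theta^B_{k,t})=\Theta_{k,r}\bigl(t^{r-2+\lceil k/2\rceil/k}\,n^{1+1/k}\bigr)
\]
whenever $\log n\le t\le n^\varepsilon$. If $k\in\{2,3\}$, the same holds for every constant $t\ge C_kr$.
\end{corollary}

For $k\ge4$ and constant $t$ our bounds do not meet. The two exponents of $t$ differ by less than $1/2$, whereas those in Theorem~\ref{previous} differ by $r-1-2/k$. Taking $r=2$ and even $k\ge4$ in Theorem~\ref{lowerfixed} also improves the lower bound of Bukh and Tait for graphs, replacing $t^{1/k}$ by $t^{2(k-1)/k^2}$. The case $k=2$ of the lower bounds is a direct consequence of a construction of Timmons \cite{Timmons}, and we include it for completeness.

We prove Theorem~\ref{upper} in Section~\ref{sec:upper}. Section~\ref{sec:prelim} collects the tools for the constructions, and Sections~\ref{sec:log} and~\ref{sec:fixed} contain the proofs of Theorems~\ref{lowerlog} and~\ref{lowerfixed}.

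\section{Proof of Theorem \ref{upper}}\label{sec:upper}

Let $\ex(n,K_r,F)$ be the largest number of copies of $K_r$ in an $F$-free graph on $n$ vertices. The following inequality lets us work with graphs throughout.

\begin{lemma}[Gerbner and Palmer \cite{GerbnerPalmer2}]\label{GP}
For all $k,r,t\geq 2$,
\[
\ex(n,K_r,\Theta_{k,t})\le \ex_r(n,\Theta^B_{k,t})\le \ex(n,K_r,\Theta_{k,t})+\ex(n,\Theta_{k,t}).
\]
\end{lemma}

We write $\codeg(u,v)$ for the number of common neighbors of distinct vertices $u$ and $v$. Part (a) of the next lemma is the observation behind \cite{GMP}, and part (b) is a variant of a codegree estimate in \cite{BukhTait}.

\begin{lemma}\label{local}
Let $u$ be a vertex of a $\Theta_{k,t}$-free graph $G$.
\begin{enumerate}[label=(\alph*)]
\item $G[N(u)]$ has no subgraph of minimum degree at least $kt$. Hence each of its subgraphs has at most $kt$ times as many edges as vertices.
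\item The sum of $\codeg(u,v)$ over all $v$ with $\codeg(u,v)\ge 2kt$ is at most $4kt\deg(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting one end of $\Theta_{k,t}$ leaves a tree formed by $t$ paths of length $k-1$ from a common center. There is no copy of this tree in $G-u$ with all $t$ path ends in $N(u)$. The tree embeds greedily, with its center at any prescribed vertex, in every graph of minimum degree at least $kt$. This proves (a).

By (a), the vertices $v\in N(u)$ contribute at most $2kt\deg(u)$ to the sum in (b). Let $A$ be the set of the other vertices in the sum, and let $m\ge 2kt|A|$ be the number of edges between $A$ and $N(u)$. These edges contain no subgraph of minimum degree at least $kt$, since we could place the center of the tree on whichever side puts the path ends in $N(u)$. Thus $m\le kt(\deg(u)+|A|)\le kt\deg(u)+m/2$, and so $m\le2kt\deg(u)$.
\end{proof}

The main work is the following estimate for triangles.

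\begin{lemma}\label{triangles}
If $2\le t\le n^\varepsilon$, then $\ex(n,K_3,\Theta_{k,t})=O_k(t^{1+\lceil k/2\rceil/k}n^{1+1/k})$.
\end{lemma}

To deduce Theorem~\ref{upper}, let $u$ be a vertex of a $\Theta_{k,t}$-free graph $G$. By Lemma~\ref{local}(a) we can order $N(u)$ so that each vertex has fewer than $kt$ later neighbors in $N(u)$. A copy of $K_{r-1}$ in $N(u)$ is determined by the edge between its first two vertices and by $r-3$ later neighbors of its first vertex. So there are at most $(kt)^{r-3}e(G[N(u)])$ such copies. Summing over $u$ gives
\[
\ex(n,K_r,\Theta_{k,t})\le(kt)^{r-3}\ex(n,K_3,\Theta_{k,t}).
\]
Theorem~\ref{upper} now follows from Lemmas~\ref{GP} and~\ref{triangles} and Theorem~\ref{BT}. We apply Theorem~\ref{BT} only when $t$ is at most a small power of the number of vertices. The error terms in its proof are polynomial in $t$, so they are negligible in that range.

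It remains to prove Lemma~\ref{triangles}. Let $G$ be a $\Theta_{k,t}$-free graph on $n$ vertices. By Lemma~\ref{local}(a), a vertex $u$ lies in at most $kt\deg(u)$ triangles, so $G$ has at most $kt\,e(G)$ triangles. For $k\in\{2,3\}$ we have $1-1/k=\lceil k/2\rceil/k$, and Theorem~\ref{BT} finishes the proof. From now on $k\ge4$.

As in \cite{FaudreeSimonovits,BukhTait}, we will explore the graph level by level from a root. In \cite{BukhTait} a factor of order $t$ is lost at each level after the first. In our setting triangles can be used to lengthen paths, which also rules out many theta graphs with shorter paths. (Triangles are used to lengthen paths for a different purpose in \cite{GWX}.) It follows that, before the last level, a typical vertex has several parents only if these parents have very large codegree. We then arrange that this happens on only one side of a bipartite subgraph, so that the factor $t$ is lost only at every second level.

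Set
\[
d=n^{1/k},\qquad \lambda=d^{1/(30k)}.
\]
We may assume that $n$ is large in terms of $k$, and since $\varepsilon$ is small we have $t\le\lambda^{1/(4k)}$. In particular, any quantity that is $O_k(t^k)$ is smaller than $\lambda$.

\begin{claim}\label{maxdeg}
Only $O_k(nd)$ triangles contain a vertex of degree greater than $\lambda d$.
\end{claim}

\begin{proof}
Let $A$ be the set of such vertices. Since $e(G)=O_k(tnd)$, we have $|A|\le m:=\lceil n\lambda^{-3/4}\rceil$. Split the other vertices into at most $2n/m$ sets of size at most $m$. By Theorem~\ref{BT}, the union of $A$ with any one of these sets spans $O_k(tm^{1+1/k})$ edges. Hence $O_k(tnd\lambda^{-3/(4k)})$ edges meet $A$. The number of triangles meeting $A$ is at most $kt\sum_{u\in A}\deg(u)=O_k(t^2nd\lambda^{-3/(4k)})=O_k(nd)$.
\end{proof}

We may therefore assume that $G$ has maximum degree at most $\lambda d$. Let $\tau$ be its number of triangles. The next claim finds many edges that can be replaced by longer paths.

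\begin{claim}\label{links}
There are a bipartite subgraph $J$ of $G$, with parts $X$ and $Y$, and possibly empty graphs $L_u\subseteq G[N(u)]$ for $u\in V(G)$, with the following properties. We have
\begin{equation}\label{tau}
\tau\le 8kt\,e(J)+8k\,e(G).
\end{equation}
Every vertex of $L_u$ has degree at least $2k$ in $L_u$. Every edge $xy$ of $J$ with $x\in X$ and $y\in Y$ satisfies $x\in V(L_y)$. Finally, one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item The union of all the graphs $L_u$ has maximum degree at most $\lambda^8$.
\item Every $L_u$ has maximum degree at most $d/\lambda^6$, and every edge $xy$ of $J$ also satisfies $y\in V(L_x)$.
\end{enumerate}
\end{claim}

\begin{proof}
Call two vertices \emph{close} if their codegree in $G$ is at least $d/\lambda^6$. By Lemma~\ref{local}(b), each vertex is close to at most $4kt\lambda^7\le\lambda^8$ others.

Suppose first that at least half of the triangles contain a close pair. For each $u$, take the graph on $N(u)$ formed by the edges of $G$ whose ends are close. Obtain $L_u$ from it by repeatedly deleting vertices of degree less than $2k$. This deletes at most $2k\deg(u)$ edges, and (A) holds.

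Otherwise, start with the triangles that contain no close pair. While some edge lies in at least one but fewer than $2k$ of them, discard the triangles on that edge. At most $2k\,e(G)$ triangles are discarded. Let $L_u$ consist of the edges $vw$ for which $uvw$ is a surviving triangle. The degree of a vertex $w$ in $L_u$ is at least $2k$, and it is less than $d/\lambda^6$ because $u$ and $w$ are not close. Moreover, $w\in V(L_u)$ if and only if $u\in V(L_w)$. This will give (B).

In both cases $\sum_ue(L_u)\ge\tau/2-4k\,e(G)$. By Lemma~\ref{local}(a),
\[
\sum_u|V(L_u)|\ge\frac{\tau/2-4k\,e(G)}{kt}.
\]
Partition $V(G)$ uniformly at random into $X$ and $Y$, and let $J$ consist of the edges $xy$ with $x\in X$, $y\in Y$ and $x\in V(L_y)$. The expectation of $e(J)$ is a quarter of the last sum, so some partition satisfies \eqref{tau}.
\end{proof}

For $\theta\ge1$, define
\[
\beta(\theta)=\begin{cases}\lambda^{8k+1}\theta&\text{in case (A)},\\ \lambda\max\{\theta,\,d/\lambda^6\}&\text{in case (B)}.\end{cases}
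\]
The graphs $L_u$ are needed only for the following claim.

\begin{claim}\label{key}
Let $u\in V(J)$ and $2\le p\le k-1$. Let $\mathcal P$ be a family of paths of length $p$ in $J-u$ that have a common first vertex and whose last vertices are distinct neighbors of $u$ in $J$. If no vertex is the penultimate vertex of more than $\theta$ of these paths, then $|\mathcal P|\le\beta(\theta)$.
\end{claim}

\begin{proof}
Put $\theta_0=\beta(\theta)/\lambda\ge\theta$ and $M=4^kkt$, and suppose that $|\mathcal P|>\lambda\theta_0\ge M^k\theta_0$. Number the positions along each path $0,\dots,p$. Let $\ell$ be the largest index for which some vertex $z$ occupies position $\ell$ on at least $M^{k-\ell}\theta_0$ of the paths. The index $0$ qualifies, while $p-1$ and $p$ do not. So $\ell\le p-2$.

Let $\mathcal Q$ consist of the final segments, starting at $z$, of the paths with $z$ in position $\ell$. Put $\theta_1=M^{k-\ell-1}\theta_0\geq\theta_0$. Then $|\mathcal Q|\ge M\theta_1$, and by the maximality of $\ell$ each vertex other than $z$ lies on fewer than $k\theta_1$ members of $\mathcal Q$. Appending $u$ to a member of $\mathcal Q$ gives a path from $z$ to $u$ of length $k-s$, where $s=k-1-p+\ell\geq 0$.

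We will find $t$ internally disjoint paths of length $k$ from $z$ to $u$ in $G$, which is a contradiction. Suppose that fewer than $t$ have been found, and let $F$ be the set of their internal vertices. Then $|F|<kt$, and at most $k^2t\theta_1$ members of $\mathcal Q$ meet $F$. It is enough to take a member $Q$ avoiding $F$ and to insert $s$ new vertices, none of them in $F$, into the path $Qu$.

\emph{Case (A).} Let $F^*$ be the set of vertices within distance $k$ of $F$ in the union of the graphs $L_w$. Then $|F^*|\le2kt\lambda^{8k}$. Exactly one of the last two vertices of each $Q\in\mathcal Q$ lies in $X$; call it $x(Q)$. Any vertex equals $x(Q)$ for at most $\theta$ members $Q$, so at most $2kt\lambda^{8k}\theta\le2kt\theta_1$ members have $x(Q)\in F^*$. Since $M>k^2t+2kt$, some $Q$ avoids $F$ and has $x=x(Q)\notin F^*$.

Let $y$ be the vertex following $x$ on $Qu$, so that $x\in V(L_y)$. As $L_y$ has minimum degree at least $2k$, it contains a path $xw_1\dots w_s$ that meets $Qu$ only in $x$. No $w_i$ lies in $F$, because $x\notin F^*$. We replace the edge $xy$ by $xw_1\dots w_sy$.

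\emph{Case (B).} The last vertex of each member of $\mathcal Q$ lies in $L_u$. Put $F_0=F\cap V(L_u)$. Obtain $F_{i+1}$ from $F_i$ by adding every vertex of $L_u$ that has at least half of its $L_u$-neighbors in $F_i$. Write $\vol(A)$ for the sum of the $L_u$-degrees of the vertices of $A$. The added vertices have total degree at most $2\vol(F_i)$, so $\vol(F_{i+1})\le3\vol(F_i)$. Therefore
\[
|F_k|\le\vol(F_k)\le3^kkt\,d/\lambda^6\le3^kkt\,\theta_1.
\]
Since $M>k^2t+3^kkt$, some $Q$ avoids $F$ and has its last vertex $w_0$ outside $F_k$.

A vertex of $L_u$ outside $F_{j+1}$ has more than $k$ neighbors in $L_u$ outside $F_j$. We can thus choose greedily a path $w_0w_1\dots w_s$ in $L_u$ that meets $Qu$ only in $w_0$ and has $w_i\notin F_{k-i}$ for every $i$. In particular no $w_i$ lies in $F$. We replace the edge $w_0u$ by $w_0w_1\dots w_su$.
\end{proof}

Let $D=d/\lambda^{8k+2}$ in case (A) and $D=d/\lambda^2$ in case (B). Put $W=\lambda^2d/D$, which is $\lambda^{8k+4}$ in case (A) and $\lambda^4$ in case (B). Using $d=\lambda^{30k}$, we find in both cases that
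\begin{equation}\label{params}
\beta(D)\le d/\lambda,\qquad W\le W\beta(W)\le d/\lambda .
\end{equation}
Call two distinct vertices \emph{twins} if they have at least $D$ common neighbors in $J$. Twins lie in the same part of $J$. By Lemma~\ref{local}(b), each vertex has at most $4kt\lambda d/D\le W$ twins.

The statement of Claim~\ref{key} does not distinguish $X$ from $Y$, so from now on we are free to exchange their names.

\begin{claim}\label{oneside}
Suppose that $e(J)\ge nd$, and let $\delta=e(J)/(6n)$. After possibly exchanging $X$ and $Y$, there is a nonempty subgraph $H$ of $J$ with minimum degree at least $\delta$ such that
\begin{enumerate}[label=(\roman*)]
\item no two twins in $Y$ have a common neighbor in $H$;
\item for each edge $xy$ of $H$ with $x\in X$, at most $10kt$ neighbors of $y$ in $H$ are equal to $x$ or are twins of $x$.
\end{enumerate}
\end{claim}

\begin{proof}
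Say that an edge $vw$ of $J$ is \emph{shared at $v$} if $w$ is adjacent in $J$ to a twin of $v$. We first show that at most $nd/\lambda$ edges are shared at both ends.

Fix an ordered pair of twins $x,x'\in X$. Let $A$ be the set of $y\in N_J(x)\cap N_J(x')$ that have a twin $y'\in N_J(x)$, and fix such a $y'$ for each $y\in A$. Going through $A$ in any order, choose a common $J$-neighbor $b_y\notin\{x,x'\}$ of $y$ and $y'$ so that no vertex is chosen more than $W$ times. This is possible because there are at least $D-2$ candidates each time, and at most $|A|/\lfloor W\rfloor\le2D/\lambda<D-2$ vertices are ever used up. The paths $xy'b_yy$ have length $3\le k-1$, avoid $x'$, and end at distinct neighbors of $x'$. Claim~\ref{key} gives $|A|\le\beta(W)$. Summing over the at most $nW$ pairs $(x,x')$ and using \eqref{params} gives the bound $nd/\lambda$.

After possibly exchanging $X$ and $Y$, at least a third of the edges of $J$ are therefore not shared at their end in $Y$. These edges form a graph $J_1$ that satisfies (i).

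For an edge $xy$ of $J_1$ with $x\in X$, let $m(xy)$ be the number of twins of $x$ adjacent to $y$ in $J_1$. Applying Lemma~\ref{local}(b) to $J_1$, and treating the twins of codegree less than $2kt$ separately, we get
\begin{align*}
\sum_{xy\in E(J_1)}m(xy)&=\sum_{x\in X}\ \sum_{x'\text{ twin of }x}\codeg_{J_1}(x,x')\\
&\le4kt\,e(J_1)+2ktWn\le5kt\,e(J_1).
\end{align*}
So at least half of the edges of $J_1$ have $m(xy)<10kt$. These edges, at least $\delta n$ in number, contain a subgraph $H$ of minimum degree at least $\delta$.
\end{proof}

\begin{claim}\label{count}
$e(J)\le12(10kt)^{\lceil k/2\rceil/k}\,nd$.
\end{claim}

\begin{proof}
We may assume that $e(J)\ge nd$. Take $H$ and $\delta\ge d/6$ from Claim~\ref{oneside}. Choose a root $z\in V(H)$, and let $V_i$ be the set of vertices at distance $i$ from $z$ in $H$. We choose the part containing $z$ so that $V_{k-1}\subseteq Y$. If $u\in V_i$ and $c\in V_{i+1}$ are adjacent in $H$, we call $u$ a \emph{parent} of $c$ and $c$ a \emph{child} of $u$. For each vertex $v$ in the component of $z$, fix a shortest path $P_v$ from $z$ to $v$ in $H$.

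Put $U_1=V_1$. For $1\le i\le k-2$, let $U_{i+1}$ be the set of $c\in V_{i+1}$ having a parent $u\in U_i$ such that every other parent of $c$ is a twin of $u$. By (i) and (ii), a vertex of $U_{i+1}$ has exactly one parent if $V_i\subseteq Y$, and at most $10kt$ parents if $V_i\subseteq X$. As $H$ is bipartite, every vertex of $U_1\cup\dots\cup U_{k-1}$ has at least $\delta-10kt$ children.

Let $u\in U_i$ with $i\le k-2$. Each child $c$ of $u$ outside $U_{i+1}$ has a parent $v\ne u$ that is not a twin of $u$. Choose one such path $P_vc$ for each of these children. The paths have length $i+1$ and avoid $u$. Each $v$ is penultimate on fewer than $D$ of them, because $\codeg_J(u,v)<D$. By Claim~\ref{key} and \eqref{params}, there are at most $d/\lambda$ such children. So $u$ has at least $\delta/2$ children in $U_{i+1}$. Exactly $\lceil k/2\rceil-1$ of the levels $V_1,\dots,V_{k-2}$ lie in $X$, and hence
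\begin{equation}\label{growth}
|U_{k-1}|\ge\frac{(\delta/2)^{k-1}}{(10kt)^{\lceil k/2\rceil-1}}.
\end{equation}

Now let $u\in U_{k-1}$ and let $c$ be a child of $u$. Call the edge $uc$ \emph{blocked} if $c$ has a parent $v\ne u$ such that $P_u$ and $P_v$ share a vertex $w\neq z$. In that case $w\in V_j$ for some $1\le j\le k-2$, and by (i) the vertices $u$ and $v$ are not twins. For fixed $u$ and $w$, apply Claim~\ref{key} with $\theta=D$ to the segments of the paths $P_vc$ that start at $w$. These have length $k-j$ and avoid $u$, so at most $d/\lambda$ edges at $u$ are blocked by way of $w$. There are $k-2$ choices for $w$ on $P_u$. Thus at least $\delta-10kt-kd/\lambda\ge\delta/2$ edges from $u$ to $V_k$ are not blocked.

For a fixed $c\in V_k$, the paths $P_uc$ with $u\in U_{k-1}$ and $uc$ not blocked are internally disjoint. There are therefore fewer than $t$ of them, which gives $|U_{k-1}|\,\delta/2\le tn$. With \eqref{growth} we obtain $(\delta/2)^k\le(10kt)^{\lceil k/2\rceil}n$. Since $e(J)=6n\delta$, the claim follows.
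\end{proof}

By \eqref{tau}, Claim~\ref{count} and Theorem~\ref{BT}, we have $\tau=O_k(t^{1+\lceil k/2\rceil/k}nd)$. This proves Lemma~\ref{triangles}, and with it Theorem~\ref{upper}.

\section{Preliminaries for Theorems \ref{lowerlog} and \ref{lowerfixed}}\label{sec:prelim}

By Lemma~\ref{GP}, it suffices to construct $\Theta_{k,t}$-free graphs with many copies of $K_r$. We first settle both theorems for $k=2$, using the cliques spanned by the hyperedges of Timmons's hypergraph \cite{Timmons}.

\begin{lemma}\label{ktwo}
If $r\ge2$, $n$ is large and $2r\le t\le n^{1/4}$, then $\ex(n,K_r,\Theta_{2,t})=\Omega_r(t^{r-3/2}n^{3/2})$.
\end{lemma}

\begin{proof}
Let $s=\lfloor t/2\rfloor$, and let $q$ be a prime with $\frac12\sqrt{n/s}\le q\le\sqrt{n/s}$. Then $q>s\geq 2$. On the vertex set $[s]\times\F_q^2$, take the union of the $q^3$ cliques
\[
\{(i,\,x+iu,\,y+iu^2):i\in[s]\},\qquad x,y,u\in\F_q.
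\]
Two vertices of a clique determine $x$, $y$ and $u$. So the graph has at least $q^3\binom sr=\Omega_r(t^{r-3/2}n^{3/2})$ copies of $K_r$.

Consider distinct vertices $(i,x,y)$ and $(j,x',y')$. Their common neighbors with first coordinate $l\notin\{i,j\}$ correspond to the solutions $(u,v)$ of
\[
(l-i)u+(j-l)v=x'-x,\qquad (l-i)u^2+(j-l)v^2=y'-y.
\]
If $i\ne j$, eliminating $v$ leaves a quadratic in $u$ with leading coefficient $(l-i)(j-i)/(j-l)\ne0$, so there are at most two solutions. If $i=j$, a solution exists only when $x\ne x'$, and then $u-v$ and $u+v$ are determined. Hence all codegrees are less than $2s\le t$.
\end{proof}

For $k\ge3$ we start from a bipartite graph and replace the vertices of one part by cliques. Vertex blow-ups are a familiar device in this area \cite{BollobasGyori,GerbnerPalmer,GMV}, and Bukh and Tait \cite{BukhTait} blow up both parts for odd $k$. The point of leaving one part alone is that each of its vertices can serve only one path of a theta graph.

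Given a bipartite graph with parts $X$ and $Y$, call a family of paths with the same two ends \emph{$Y$-separated} if their sets of internal vertices in $Y$ are nonempty and pairwise disjoint.

\begin{lemma}\label{blowup}
Let $k\ge3$, and let $F$ be a bipartite graph with parts $X$ and $Y$ such that
\begin{enumerate}[label=(\roman*)]
\item $F$ has no cycle of length at most $k$;
\item any two vertices of $Y$ have at most $T$ common neighbors;
\item every $Y$-separated family of paths of length at most $k$ has at most $s$ members.
\end{enumerate}
If $t>s+(T+2)b$ and $n\ge b|X|+|Y|$, then $\ex(n,K_r,\Theta_{k,t})\ge\binom b{r-1}e(F)$ for every $r\ge2$.
\end{lemma}

\begin{proof}
Form $G$ by replacing each $x\in X$ with a clique $B_x$ on $b$ vertices, all joined to the neighbors of $x$. Each edge of $F$ gives $\binom b{r-1}$ copies of $K_r$ that contain its end in $Y$. Let $\pi:V(G)\to V(F)$ be the natural projection.

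Take a family of internally disjoint paths of length $k$ in $G$ between vertices $v$ and $v'$, and put $a=\pi(v)$ and $a'=\pi(v')$. Discard every path with an internal vertex in a clique $B_x$, where $x$ is $a$, $a'$, or, in the case $a,a'\in Y$, a common neighbor of $a$ and $a'$. By (ii), at most $(T+2)b$ paths are discarded. The interior of a remaining path $P$ projects, once repetitions of consecutive vertices are suppressed, to a walk in $F-\{a,a'\}$ from a neighbor of $a$ to a neighbor of $a'$.

If $a=a'$, then $a\in X$. Since $k\ge3$, the two ends of the walk are distinct vertices of $Y$. The walk contains a path between them, and with $a$ this forms a cycle of length at most $k$, contrary to (i). So in this case no path remains.

If $a\ne a'$, the walk yields a path $P'$ in $F$ from $a$ to $a'$, of length between $2$ and $k$, whose internal vertices are projections of internal vertices of $P$. Because of the paths we discarded, $P'$ is not of the form $axa'$ with $x\in X$. So it has an internal vertex in $Y$. As $\pi$ is injective on $Y$, the paths $P'$ form a $Y$-separated family, and there are at most $s$ of them.

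The original family thus has at most $s+(T+2)b<t$ members, and $G$ is $\Theta_{k,t}$-free.
\end{proof}

For constant $t$, the graph $F$ will come from the random algebraic method \cite{BKP,Bukh,Conlon}. We need two facts. A \emph{random polynomial of degree $g$} is chosen uniformly from the polynomials over $\F_q$ of degree at most $g$ in a given set of variables.

\begin{lemma}[{\cite[Lemma 2.3]{BukhConlon}}]\label{independent}
If $q>\binom m2$ and $g\ge m-1$, then a random polynomial of degree $g$ vanishes at $m$ given distinct $\F_q$-points with probability $q^{-m}$.
\end{lemma}

A variety has \emph{complexity at most $M$} if it is the common zero set, over $\overline{\F}_q$, of at most $M$ polynomials of degree at most $M$ in at most $M$ variables. It is \emph{defined over $\F_q$} if these polynomials have coefficients in $\F_q$. We write $A(\F_q)$ for the set of $\F_q$-points of a variety $A$.

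\begin{lemma}[{\cite[Lemma 2.7]{BukhConlon}}]\label{dichotomy}
For every $M$ there is a constant $c_M$ such that the following holds for all large $q$. If $A$ and $Z$ are varieties of complexity at most $M$ defined over $\F_q$, then $|A(\F_q)\setminus Z(\F_q)|$ is either at most $c_M$ or at least $q/2$.
\end{lemma}

\section{Proof of Theorem \ref{lowerlog}}\label{sec:log}

By Lemma~\ref{ktwo} we may assume that $k\ge3$. Put $b=\lfloor t/12\rfloor$, and take disjoint sets $X$ and $Y$ with $|X|=\lfloor n/(2b)\rfloor$ and $|Y|=\lfloor n/2\rfloor$. Let $\eta=e^{-37}/2$, and define $p$ by
\[
(pn)^k=\eta\,n\,b^{\lceil k/2\rceil}.
\]
Join each pair in $X\times Y$ independently with probability $p$. We check that the conditions of Lemma~\ref{blowup} can be met with $T=8$ and $s=b$.

Since $\varepsilon$ is small and $k\geq 3$, we have $np^2\le n^{-1/4}$. The expected number of pairs in $Y$ with nine common neighbors is at most $n^2(np^2)^9=o(1)$. So (ii) holds with high probability.

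For (iii) we use a first moment count of disjoint structures, as in \cite{ErdosTetali}. Fix distinct vertices $a$ and $a'$. A path of length $\ell$ between them has at least $\lfloor(\ell-1)/2\rfloor$ internal vertices in $X$. Allowing $n/b$ choices for each internal vertex in $X$ and $n$ for each one in $Y$, the expected number of such paths with $2\le \ell\le k$ is at most
\begin{equation}\label{mean}
\sum_{\ell=2}^k\frac{(pn)^\ell}{n\,b^{\lfloor(\ell-1)/2\rfloor}}=\eta b+o(1).
\end{equation}

Now count ordered $Y$-separated families of $b+1$ potential paths from $a$ to $a'$ by choosing the paths one at a time, with a factor $p$ for each edge not used before. An edge at an internal vertex in $Y$ is always new. So the only edges that can be reused are the first edge, if $a\in Y$, and the last edge, if $a'\in Y$. For such an edge, the new choices for its end in $X$ contribute the factor $pn/b$ accounted for in \eqref{mean}. The reused choices contribute at most $b=o(pn/b)$. Hence each path contributes a factor of at most $2\eta b$, whatever the earlier paths were. The expected number of unordered families is thus at most
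\[
\frac{(2\eta b)^{b+1}}{(b+1)!}\le(2e\eta)^{b+1}=e^{-36(b+1)}\le e^{-3t}\le n^{-3}.
\]
A union bound over $a$ and $a'$ shows that (iii) holds with high probability.

The number of edges is binomial with mean
\[
\mu=p|X||Y|=\Omega_k\bigl(b^{\lceil k/2\rceil/k-1}n^{1+1/k}\bigr),
\]
so it is $(1+o(1))\mu$ with high probability. The expected number of cycles of length at most $k$ is at most $k(pn)^k\le knb^k=o(\mu)$. Deleting one edge from each of them, we obtain with high probability a graph $F$ that satisfies (i)--(iii) and has at least $\mu/2$ edges.

We have $s+(T+2)b=11b<t$ and $b|X|+|Y|\le n$. Lemmas~\ref{GP} and~\ref{blowup} give
\[
\ex_r(n,\Theta^B_{k,t})\ge\binom b{r-1}\frac\mu2=\Omega_{k,r}\bigl(t^{r-2+\lceil k/2\rceil/k}n^{1+1/k}\bigr),
\]
which proves Theorem~\ref{lowerlog}.

\section{Proof of Theorem \ref{lowerfixed}}\label{sec:fixed}

Again we may assume that $k\ge3$. Bukh and Tait \cite{BukhTait} superimpose independent copies of Conlon's graph on the same two parts. We instead let the copies share only one part, which makes the graph unbalanced.

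Fix a positive integer $h$, and let $q$ be a large prime. Let $X,Y_1,\dots,Y_h$ be disjoint copies of $\F_q^k$, and put $Y=Y_1\cup\dots\cup Y_h$. Choose independent random polynomials $f_{i,j}$ of degree $k(2k+1)$ in $2k$ variables, for $i\in[h]$ and $j\in[k-1]$. Join $x\in X$ to $y\in Y_i$ when
\[
f_{i,1}(x,y)=\dots=f_{i,k-1}(x,y)=0.
\]
By Lemma~\ref{independent}, any $m\le k(2k+1)$ given edges are all present with probability $q^{-(k-1)m}$.

The \emph{type} of a path is the list recording which of the sets $X,Y_1,\dots,Y_h$ contains each of its internal vertices. The next claim follows the moment argument of Conlon \cite{Conlon}.

\begin{claim}\label{types}
There is a constant $T\ge1$, depending only on $k$, such that with high probability no two vertices are joined by more than $T$ paths of the same type and of length at most $k$.
\end{claim}

\begin{proof}
Fix two vertices and a type of length $\ell$ with $2\le\ell\le k$. Let $S$ be the set of paths of this type between the two vertices. We estimate $\mathbb E|S|^{2k+1}$ by counting sequences of $2k+1$ potential paths.

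There are $O_k(q^{kv})$ sequences with $v$ distinct internal vertices in total. Reveal the paths of such a sequence in order. A path that brings $v_i\ge1$ new internal vertices brings at least $v_i+1$ new edges, and $v_i+1\ge kv_i/(k-1)$ since $v_i\le k-1$. So the union has at least $kv/(k-1)$ edges, and it is present with probability at most $q^{-kv}$. It follows that $\mathbb E|S|^{2k+1}=O_k(1)$.

Listing the internal vertices identifies $S$ with a set $A(\F_q)\setminus Z(\F_q)$. Here $A$ is cut out by the $(k-1)\ell$ adjacency equations. The variety $Z$ is the union of the $O(k^2)$ affine subspaces on which two vertices of the path that belong to the same set coincide. Both have complexity bounded in terms of $k$ alone. By Lemma~\ref{dichotomy} and Markov's inequality, there is a constant $T=T(k)\geq 1$ with
\[
\mathbb P[|S|>T]\le\mathbb P[|S|\ge q/2]=O_k(q^{-2k-1}).
\]
There are $O_{k,h}(q^{2k})$ choices for the two vertices and the type, so a union bound completes the proof.
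\end{proof}

A path of length at most $k$ has at most $\lfloor k/2\rfloor$ internal vertices in $Y$. So, by Claim~\ref{types}, with high probability any two vertices are joined by at most $s=kTh^{\lfloor k/2\rfloor}$ such paths. Paths of length two between vertices of $Y$ all have the same type, so two vertices of $Y$ have at most $T$ common neighbors.

The edges are pairwise independent, and by Chebyshev's inequality there are $(1+o(1))hq^{k+1}$ of them with high probability. The expected number of cycles of length at most $k$ is $O_{k,h}(q^k)$. Deleting one edge from each such cycle, we obtain for all large $q$ a graph $F_0$ that satisfies conditions (i)--(iii) of Lemma~\ref{blowup} and has at least $hq^{k+1}/2$ edges.

Now set $C_k=3kT$, let $t\ge C_kr$, and take
\[
b=\lfloor t/C_k\rfloor,\qquad h=\bigl\lfloor(t/C_k)^{1/\lfloor k/2\rfloor}\bigr\rfloor.
\]
Then $1\le h\le b$ and $b\ge r$. Also $s\le t/3$ and $(T+2)b\le t/3$. Choose a prime $q$ with $\frac12(n/(2h))^{1/k}\le q\le(n/(2h))^{1/k}$.

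Obtain $F$ from $F_0$ by keeping all of $Y$ but only the $\lfloor hq^k/b\rfloor$ vertices of largest degree in $X$. Then $e(F)\ge h^2q^{k+1}/(4b)$, and the blow-up of $F$ has at most $2hq^k\le n$ vertices. By Lemmas~\ref{GP} and~\ref{blowup},
\[
\ex_r(n,\Theta^B_{k,t})\ge\binom b{r-1}\frac{h^2q^{k+1}}{4b}=\Omega_{k,r}\bigl(b^{r-2}h^{1-1/k}n^{1+1/k}\bigr).
\]
Since $b=\Omega_k(t)$ and $h=\Omega_k(t^{1/\lfloor k/2\rfloor})$, this proves Theorem~\ref{lowerfixed}.

\section{Conclusion}

For $r\ge3$ we have shown that $\ex_r(n,\Theta^B_{k,t})$ has order $t^{r-2+\lceil k/2\rceil/k}n^{1+1/k}$ when $\log n\le t\le n^\varepsilon$, and also for large constant $t$ when $k\le3$. The proofs give the same bounds for $\ex(n,K_r,\Theta_{k,t})$.

Several questions remain. The first is the case of constant $t$ and $k\ge4$. Here our exponents differ by $(k-2)^2/(2k^2)$ for even $k$ and by $(k-3)/(2k)$ for odd $k$. To match Theorem~\ref{upper}, it would be enough to find a graph as in Lemma~\ref{blowup} with parts of sizes about $n/t$ and $n$, with $T=O_k(1)$ and $s=O_k(t)$, and with $\Omega_k(t^{\lceil k/2\rceil/k-1}n^{1+1/k})$ edges. Dense unbalanced theta-free graphs are known when the ratio of the parts is a power of $n$ \cite{Theodorakopoulos,JiangLongbrake}, but here the ratio must be a large constant.

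Second, the proof of Theorem~\ref{upper} depends on triangles and says nothing about $r=2$. For even $k$ and $\log n\le t\le n^\varepsilon$, Theorem~\ref{lowerlog} gives $\ex(n,\Theta_{k,t})=\Omega_k(t^{1/2}n^{1+1/k})$. It is natural to ask whether $t^{1/2}$ is also the correct dependence in the upper bound.

Finally, Theorem~\ref{lowerfixed} requires $t\ge C_kr$. We do not know whether, for a given $k$, a single value of $t$ gives $\ex_r(n,\Theta^B_{k,t})=\Omega_{k,r}(n^{1+1/k})$ for every $r$.

\begin{thebibliography}{99}

\bibitem{BKP} P.~V.~M. Blagojevi\'c, B.~Bukh and R.~Karasev. Tur\'an numbers for $K_{s,t}$-free graphs: topological obstructions and algebraic constructions. \emph{Israel J. Math.} 197 (2013).

\bibitem{BollobasGyori} B.~Bollob\'as and E.~Gy\H{o}ri. Pentagons vs.\ triangles. \emph{Discrete Math.} 308 (2008).

\bibitem{BondySimonovits} J.~A. Bondy and M.~Simonovits. Cycles of even length in graphs. \emph{J. Combin. Theory Ser. B} 16 (1974).

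\bibitem{Bukh} B.~Bukh. Random algebraic construction of extremal graphs. \emph{Bull. Lond. Math. Soc.} 47 (2015).

\bibitem{BukhConlon} B.~Bukh and D.~Conlon. Rational exponents in extremal graph theory. \emph{J. Eur. Math. Soc.} 20 (2018).

\bibitem{BukhTait} B.~Bukh and M.~Tait. Tur\'an numbers of theta graphs. \emph{Combin. Probab. Comput.} 29 (2020). arXiv:1804.10014.

\bibitem{Conlon} D.~Conlon. Graphs with few paths of prescribed length between any two vertices. \emph{Bull. Lond. Math. Soc.} 51 (2019).

\bibitem{ErdosTetali} P.~Erd\H{o}s and P.~Tetali. Representations of integers as the sum of $k$ terms. \emph{Random Structures Algorithms} 1 (1990).

\bibitem{FaudreeSimonovits} R.~J. Faudree and M.~Simonovits. On a class of degenerate extremal graph problems. \emph{Combinatorica} 3 (1983).

\bibitem{FurediSimonovits} Z.~F\"uredi and M.~Simonovits. The history of degenerate (bipartite) extremal graph problems. In \emph{Erd\H{o}s Centennial}, Bolyai Soc. Math. Stud. 25 (2013).

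\bibitem{GWX} J.~Gao, Z.~Wu and Y.~Xue. Counting cliques without generalized theta graphs. arXiv:2311.15289.

\bibitem{GMP} D.~Gerbner, A.~Methuku and C.~Palmer. General lemmas for Berge-Tur\'an hypergraph problems. \emph{European J. Combin.} 86 (2020). arXiv:1808.10842.

\bibitem{GMV} D.~Gerbner, A.~Methuku and M.~Vizer. Asymptotics for the Tur\'an number of Berge-$K_{2,t}$. \emph{J. Combin. Theory Ser. B} 137 (2019). arXiv:1705.04134.

\bibitem{GerbnerPalmer} D.~Gerbner and C.~Palmer. Extremal results for Berge hypergraphs. \emph{SIAM J. Discrete Math.} 31 (2017).

\bibitem{GerbnerPalmer2} D.~Gerbner and C.~Palmer. Counting copies of a fixed subgraph in $F$-free graphs. \emph{European J. Combin.} 82 (2019).

\bibitem{HeTait} Z.~He and M.~Tait. Hypergraphs with few Berge paths of fixed length between vertices. \emph{SIAM J. Discrete Math.} 33 (2019). arXiv:1807.10177.

\bibitem{JiangLongbrake} T.~Jiang and S.~Longbrake. Regularization and asymmetric extremal numbers of subdivisions. arXiv:2507.03261.

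\bibitem{Theodorakopoulos} S.~Theodorakopoulos. Some sharp lower bounds for the bipartite Tur\'an number of theta graphs. arXiv:2405.02864.

\bibitem{Timmons} C.~Timmons. On $r$-uniform linear hypergraphs with no Berge-$K_{2,t}$. \emph{Electron. J. Combin.} 24 (2017), P4.34.

\bibitem{XZG} Z.~Xu, T.~Zhang and G.~Ge. Some tight lower bounds for Tur\'an problems via constructions of multi-hypergraphs. arXiv:1907.11909.

\end{thebibliography}

\end{document}
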